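\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\noproof}{\hfill \qed}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\vA}{\mathfrak{A}}
\newcommand{\vN}{\mathfrak{N}}
\newcommand{\vU}{\mathfrak{U}}
\newcommand{\vV}{\mathfrak{V}}
\newcommand{\vW}{\mathfrak{W}}
\newcommand{\Set}{\mathsf{Set}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Projective metabelian groups need not be free]{Projective metabelian groups\\ need not be free}
\author{Claude}
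\date{Autonomous unpublished manuscript}

\begin{abstract}
	A theorem of Artamonov says that a finitely generated retract of a free metabelian group is again free metabelian. Whether this holds for all retracts is a question of P.~Hall, recorded as Problem~4.6 of the Kourovka Notebook.

	We show that the answer is no. We replace an extension by the split extension it universally induces, a construction which also appears in the categorical approach to the Kaluzhnin--Krasner embedding theorem. This turns the question into one about modules, which we settle by means of vector fields on products of spheres.

	The construction gives a countable non-free projective group in the variety of soluble groups of derived length at most $d$, for every $d\geq 2$. It also gives a non-free projective metabelian Lie algebra over any subfield of $\R$, and a non-free projective module over the polynomial ring in countably many variables over any subring of $\R$.
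\end{abstract}

\maketitle

\section{Introduction}
A group $P$ in a variety of groups is \emph{projective} when every surjection onto~$P$ within that variety splits or, equivalently, when $P$ is a retract of a free group of the variety. Projective groups are free in the variety of all groups and, by a result of P.~Hall~\cite{Hall}, in the variety of all nilpotent groups of class at most~$c$. Hall asked whether the same is true in the variety of metabelian groups. His question entered the Kourovka Notebook in 1973 as Problem~4.6, and the 2026 edition still lists it as unsolved~\cite{Kourovka}. The main result on it is due to Artamonov~\cite{Artamonov78}:

\begin{theorem}\label{Theorem Artamonov}
	Every finitely generated projective metabelian group is free.\noproof
\end{theorem}

Recall that the Magnus embedding~\cite{Magnus} places a free metabelian group inside a split extension $M\rtimes B$, where $B$ is its abelianisation and $M$ is a free module over the Laurent polynomial ring $\Z B$. For a retract, the corresponding module is projective. In finite rank it is therefore free, by the solution of Serre's problem due to Quillen and Suslin and its extension to Laurent rings by Swan; see~\cite{Lam}. Theorem~\ref{Theorem Artamonov} is a refinement of this fact. Artamonov proved its analogue for Lie algebras as well, and had earlier found non-free projective groups in certain proper subvarieties of the metabelian variety~\cite{Artamonov75}.

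One might expect infinite rank to be easier, since Bass showed that over a Noetherian domain every projective module which is not finitely generated is free~\cite{Bass}. For a group of infinite rank, however, the number of variables of $\Z B$ is infinite too. We exploit this to answer Hall's question in the negative. In fact, for every $d\geq 2$ we construct a countable projective group in the variety of soluble groups of derived length at most $d$ which is not free, and which does not become free when finitely many free generators are adjoined (Theorem~\ref{Theorem Groups}). We also obtain a counterexample for metabelian Lie algebras (Theorem~\ref{Theorem Lie}) and a non-free projective module over $\Z[t_0,t_1,\dots]$ and over $\R[t_0,t_1,\dots]$ (Theorem~\ref{Theorem Modules}). We are not aware of an earlier example of such a module.

The passage from modules to groups is phrased in the language of Deval, García-Martínez and Van der Linden~\cite{DGV}. In their treatment of the Kaluzhnin--Krasner theorem~\cite{KK}, an extension is replaced by the split extension it universally induces, and its embedding into the wreath product is factored through that split extension. For abelian kernels this loses no information, so we can build the split extension first and recover the group afterwards. The resulting dictionary is classical for groups~\cite{Gruenberg}. We derive it from the wreath product embedding, which treats groups and Lie algebras alike.

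The obstruction to freeness is topological. That the tangent bundle of the $2$-sphere gives a non-free projective module over the coordinate ring of the sphere is well known~\cite{Swan}, and characteristic classes on ever larger products of spheres were used for rings of continuous functions by Dixmier and Douady~\cite{DD} and by Villadsen~\cite{Villadsen}. The new point is that such bundles can be made to appear inside a single projective module over a \emph{polynomial} ring.

\section{From extensions to modules}
Throughout this section $B$ is a fixed group, $R=\Z B$ is its group ring and $I$ is the augmentation ideal of $R$. Modules are left modules, and the product in a semidirect product $U\rtimes B$ is $(m,b)(m',b')=(m+bm',bb')$.

\subsection{The universal split extension with abelian kernel}\label{Section Universal}
Consider an extension
\begin{equation}\label{Eq Extension}
	E=\bigl(\xymatrix{0 \ar[r] & A \ar[r] & G \ar[r]^-f & B \ar[r] & 0}\bigr)\text{.}
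\end{equation}
In~\cite[Sections 3 and 4]{DGV} it is mapped to a universal split extension $L(E)$, whose middle object is the free product of $G$ and $B$. The kernel of $L(E)$ is presented there by generators $(g,b)\in G\times B$ and relations $(1,b)=1$ and $(g,b)(g',bf(g))=(gg',b)$. Let us abelianise this kernel and write $b\,dg$ for the class of $(g,b)$. We obtain the $R$-module $M(f)$ with generators $dg$, for $g\in G$, and relations
\[
	d(gg')=dg+f(g)\,dg'\text{.}
\]
This presentation makes sense for any homomorphism $f\colon G\to B$. It says that, for every module $U$, composition with
\[
	G\to M(f)\rtimes B\colon g\mapsto (dg,f(g))
\]
identifies the linear maps $M(f)\to U$ with the homomorphisms $G\to U\rtimes B$ over~$B$. In particular there is a linear map $\partial\colon M(f)\to I$ with $\partial(dg)=f(g)-1$.

In the other direction, a linear map $\partial\colon M\to I$ determines the subgroup
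\[
	\Gamma(M)=\{(m,b)\in M\rtimes B\mid \partial(m)=b-1\}\text{.}
\]
When $\partial$ is surjective, $\Gamma(M)$ is an extension from $\Ker\partial$ to $B$, and conjugation induces the given module structure on $\Ker\partial$. The constructions $M$ and $\Gamma$ are functorial, and they are inverse to each other in the following sense.

\begin{lemma}\label{Lemma Dictionary}
	\begin{enumerate}
		\item For an extension \eqref{Eq Extension} with $A$ abelian, the sequence of modules
		      \[
			      \xymatrix{0 \ar[r] & A \ar[r]^-d & M(f) \ar[r]^-\partial & I \ar[r] & 0}
		      \]
		      is exact, and $g\mapsto (dg,f(g))$ is an isomorphism $G\cong\Gamma(M(f))$.
		\item For a surjective linear map $\partial\colon M\to I$, with projection $f\colon \Gamma(M)\to B$, the assignment $d(m,b)\mapsto m$ is an isomorphism $M(f)\cong M$ over $I$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	Choose a set-theoretical section $\sigma$ of $f$. The Kaluzhnin--Krasner embedding of $G$ into $A\wr B=\Set(B,A)\rtimes B$ sends $g$ to $(h_g,f(g))$, where $h_g(b)=\sigma(b)\,g\,\sigma(bf(g))^{-1}$. Since $\Set(B,A)$ is abelian, this embedding factors as in
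	\[
		\xymatrix@R=1.5em{
		0 \ar[r] & A \ar[d]_-d \ar[r] & G \ar[d] \ar[r]^-f & B \ar@{=}[d] \ar[r] & 0\\
		0 \ar[r] & M(f) \ar@{-->}[d] \ar[r] & M(f)\rtimes B \ar@{-->}[d] \ar[r] & B \ar@{=}[d] \ar[r] & 0\\
		0 \ar[r] & \Set(B,A) \ar[r] & A\wr B \ar[r] & B \ar[r] & 0\text{.}}
	\]
	Hence $d$ is injective on $A$. It is linear because $d(gag^{-1})=f(g)\,da$. In $M(f)/dA$, the class of $dg$ depends only on $b=f(g)$; call it $[b]$. We have $[1]=0$ and $b[b']=[bb']-[b]$, so the classes $[b]$ with $b\neq1$ generate $M(f)/dA$ as an abelian group. They are sent by $\partial$ to the $\Z$-basis $(b-1)_{b\neq 1}$ of $I$. This proves exactness.

	The map $G\to\Gamma(M(f))$ is now a morphism of extensions which is bijective on kernels and on quotients, so it is an isomorphism. The same argument applies to the map $M(f)\to M$ in (2).
\end{proof}

\subsection{Free and projective groups}
Let $\vV$ be a variety of groups, and write $V(G)$ for the corresponding verbal subgroup of a group $G$. The product variety $\vA\vV$ consists of the groups $G$ for which $V(G)$ is abelian. Here $\vA$ is the variety of abelian groups, so that $\vA^d$ is the variety of soluble groups of derived length at most~$d$.

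\begin{lemma}\label{Lemma Criterion}
	Suppose that $B$ is a free group of $\vV$.
	\begin{enumerate}
		\item If $G$ is free in $\vA\vV$ on a set $Y$, then for any $f\colon G\to B$ the module $M(f)$ is free on $(dy)_{y\in Y}$. Moreover, $M$ takes coproducts in $\vA\vV$ of groups over~$B$ to direct sums.
		\item Let $\partial\colon M\to I$ be surjective and put $P=\Gamma(M)$. If $M$ is a projective module and $V(P)=\Ker\partial$, then $P$ is projective in $\vA\vV$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	Every group $U\rtimes B$ belongs to $\vA\vV$, so (1) follows from the universal property in~\ref{Section Universal}.

	For (2), let $\pi\colon H\to P$ be a surjection in $\vA\vV$. The induced map $H/V(H)\to P/V(P)=B$ has a section, because $B$ is free in $\vV$. Let $H_1\leq H$ be the preimage of the image of such a section. Then $H_1\to B$ is surjective, with abelian kernel $V(H)$. As $\pi(V(H))=V(P)$, we have $\pi(H_1)=P$. Hence $\pi$ induces a surjection $M(H_1\to B)\to M(P\to B)\cong M$ over $I$. It has a linear section, which automatically commutes with the maps to $I$. Applying $\Gamma$ and Lemma~\ref{Lemma Dictionary}, we find a section $P\to H_1$ of $\pi$.
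\end{proof}

To answer Hall's question it thus suffices to find a non-free projective module with a suitable map onto $I$. We first look for the module alone.

\section{The case of polynomial rings}

\subsection{A telescope of relations}\label{Section Telescope}
Our modules are given by infinitely many relations, each of which overlaps with the next. Their projectivity comes from the following observation.

\begin{lemma}\label{Lemma Telescope}
	Let $F$ be a free module over a ring $R$. Consider elements $\rho_k\in F$ and linear maps $\lambda_k\colon F\to R$, for $k\geq1$, such that each element of $F$ is killed by all but finitely many $\lambda_k$. If $\lambda_k(\rho_k)=1$ for all $k$ and $\lambda_k(\rho_j)=0$ whenever $j<k$, then $F/\sum_kR\rho_k$ is projective.
\end{lemma}
\begin{proof}
	The $\rho_k$ define a map $\bigoplus_{k\geq1}R\to F$, and the $\lambda_k$ define a map in the opposite direction. The composite endomorphism of $\bigoplus_{k\geq 1}R$ sends each basis vector to itself plus a combination of earlier ones, so it is bijective. Hence the first map is a split monomorphism.
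\end{proof}

Given a sequence $t=(t_0,t_1,\dots)$ in a commutative ring $\Lambda$, we put, for $k\geq1$,
\begin{equation}\label{Eq Recursion}
	p_1=t_0,\qquad q_k=t_{2k-1},\qquad w_k=t_{2k},\qquad p_{k+1}=2p_k^2+2q_k^2+w_k^2-1\text{.}
\end{equation}
Let $D(t)$ be the quotient of the free $\Lambda$-module on symbols $a_k$, $a'_k$, $c_k$, for $k\geq1$, by the elements
\begin{equation}\label{Eq Relations}
	\rho_k=-q_ka_k+p_ka'_k+w_kc_k-p_{k+1}a_{k+1}-q_{k+1}a'_{k+1}\text{.}
\end{equation}
Let $\lambda_k$ send $a_k$, $a'_k$, $c_k$, $a_{k+1}$ to $-2q_k$, $2p_k$, $w_k$, $1$, respectively, and all other symbols to zero. Then
\[
	\lambda_k(\rho_k)=2q_k^2+2p_k^2+w_k^2-p_{k+1}=1,\qquad \lambda_k(\rho_{k-1})=2p_kq_k-2q_kp_k=0\text{,}
\]
and clearly $\lambda_k(\rho_j)=0$ for $j<k-1$. So $D(t)$ is always projective.

\subsection{Products of spheres}
For $r\geq1$, let $\C_r$ be the ring of continuous real functions on the product of $r$ copies of the space $(-2,2)^{\N}$. We write $t^{(j)}=(t^{(j)}_0,t^{(j)}_1,\dots)$ for the coordinate functions of the $j$-th copy. Hall's question needs only the case $r=1$ of the next lemma. The general case is used for larger derived lengths.

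\begin{lemma}\label{Lemma Spheres}
	No $\C_r$-linear map $\varphi\colon D(t^{(1)})\oplus\dots\oplus D(t^{(r)})\to \C_r$ is surjective.
\end{lemma}
\begin{proof}
	Suppose that $\varphi(y)=1$. Choose $m\geq1$ such that $y$ is a combination of generators $a_k$, $a'_k$, $c_k$ of the $r$ summands with $k\leq m$.

	Given a point $(\xi_k,\eta_k,\zeta_k)_{1\leq k\leq m}$ of $(S^2)^m$, we set $\hat p_{m+1}=0$ and define successively, for $k=m,\dots,1$,
	\[
		(\hat p_k,\hat q_k,\hat w_k)=\sqrt{1+\hat p_{k+1}}\cdot\Bigl(\frac{\xi_k}{\sqrt2},\frac{\eta_k}{\sqrt2},\zeta_k\Bigr)\text{.}
	\]
	If $|\hat p_{k+1}|<1$, then the square root lies strictly between $0$ and $\sqrt2$, so that $|\hat p_k|<1$, $|\hat q_k|<1$ and $|\hat w_k|<2$. We thus obtain a continuous map
	\[
		\iota=(\hat p_1,\hat q_1,\hat w_1,\hat q_2,\hat w_2,\dots,\hat q_m,\hat w_m,0,0,\dots)\colon (S^2)^m\to(-2,2)^\N\text{.}
	\]
	Since $2\hat p_k^2+2\hat q_k^2+\hat w_k^2-1=\hat p_{k+1}$, the recursion \eqref{Eq Recursion} gives $p_k\circ\iota=\hat p_k$ for all $k\leq m+1$. In particular, both $p_{m+1}$ and $q_{m+1}$ vanish along $\iota$.

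	Along $\iota$, the elements $\rho_1,\dots,\rho_m$ are therefore sections of the trivial real vector bundle with basis $(a_k,a'_k,c_k)_{k\leq m}$. The section $\rho_k$ has no components of index less than $k$. Its component of index $k$ is $(-\hat q_k,\hat p_k,\hat w_k)$, which is a positive multiple of the image of $(\xi_k,\eta_k,\zeta_k)$ under a constant invertible matrix. Hence $\rho_1,\dots,\rho_m$ are linearly independent at each point. The quotient of the trivial bundle by their span has a filtration whose $k$-th factor is isomorphic to $\R^3/\R(\xi_k,\eta_k,\zeta_k)$, that is, to the tangent bundle of the $k$-th sphere. Exact sequences of real vector bundles split, so this quotient is isomorphic to the tangent bundle of $(S^2)^m$.

	Now pull everything back along $\iota\times\dots\times\iota$ to $\Sigma=(S^2)^{mr}$. The direct sum of the $r$ quotient bundles is isomorphic to the tangent bundle of $\Sigma$. The element $y$ defines a continuous section of it, and $\varphi$ defines a linear form on it which takes the value $1$ on that section. So $\Sigma$ carries a continuous vector field without zeros. This contradicts the Poincaré--Hopf theorem, because $\Sigma$ has Euler characteristic $2^{mr}\neq0$.
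\end{proof}

This already shows that the theorems of Quillen--Suslin and Bass have no common extension to infinitely many variables.

\begin{theorem}\label{Theorem Modules}
	Let $\K$ be a subring of $\R$. Over $\K[t_0,t_1,\dots]$, the module $D(t)$ is a non-zero countably generated projective module without non-zero free direct summands. In particular, it is not free.
\end{theorem}
\begin{proof}
	Projectivity was checked after Lemma~\ref{Lemma Telescope}. Under the substitution $p_1=0$, $q_k=0$, $w_k=1$, all $p_k$ vanish and $\rho_k$ becomes $c_k$, so $D(t)\neq0$. A surjection from $D(t)$ onto the ring would remain surjective after extension of scalars to $\C_1$, which Lemma~\ref{Lemma Spheres} forbids.
\end{proof}

\section{The case of groups}
We now need a module which maps onto an augmentation ideal and resembles $D(t)$ away from the augmentation. We obtain it by replacing $a_k$ and $a'_k$ with syzygies of that ideal.

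\subsection{A context for the construction}\label{Section Context}
Let $\vW$ be a variety of groups, other than the variety of all groups, such that the integral group ring of its free group of countably infinite rank has no zero divisors. We work in $\vA^2\vW=\vA\vV$, where $\vV=\vA\vW$. The trivial variety $\vW$ gives the metabelian groups. More generally we may take $\vW=\vA^{d-2}$ for any $d\geq2$: free soluble groups have a finite normal series with torsion-free abelian factors, so they are right orderable and their integral group rings are domains.

Let $B$ be the free group of $\vV$ on a countably infinite set $X$. Let $N=W(B)$ be its verbal subgroup for $\vW$, which is abelian, and put
\[
	R=\Z B,\qquad \Lambda=\Z N,\qquad Q=B/N\text{.}
\]
A non-trivial subgroup of an absolutely free group is not perfect, so $N\neq1$. Choose $u\in N$ with $u\neq 1$, and a finite set $X_0\subset X$ such that $u\in\langle X_0\rangle$. Let $z_0,z_1,\dots\in N$ be the images of $u$ under permutations of $X$ which carry $X_0$ to pairwise disjoint subsets of $X\setminus X_0$.

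\begin{lemma}\label{Lemma Independent}
	The conjugates $bub^{-1}$ and $bz_ib^{-1}$, where $i\geq0$ and $b$ runs through a transversal of $N$ in $B$, form a basis of a free abelian subgroup of $N$.
\end{lemma}
\begin{proof}
	By Lemmas~\ref{Lemma Dictionary} and~\ref{Lemma Criterion}, applied over $Q$, the $\Z Q$-module $N$ embeds into the free $\Z Q$-module on $(dx)_{x\in X}$. The images of $u,z_0,z_1,\dots$ are non-zero and have pairwise disjoint supports. As $\Z Q$ is a domain, they are linearly independent over $\Z Q$.
\end{proof}

In the metabelian case $N=B$ and $\Lambda=R$. One may then take $X=\{u,z_0,z_1,\dots\}$ and $X_0=\{u\}$, and ignore all conjugations in what follows.

\subsection{Towards a projective group}\label{Section Construction}
Let $F_0$ be the free $R$-module on symbols $e_x$, for $x\in X$, and let $F$ be the direct sum of $F_0$ and the free module on symbols $c_k$, for $k\geq1$. We define a surjection $\partial\colon F\to I$ by $\partial(e_x)=x-1$ and $\partial(c_k)=0$. Since $u\in\langle X_0\rangle$, there is a combination $\mu$ of the $e_x$ with $x\in X_0$ such that $\partial(\mu)=u-1$.

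For $g\in X\setminus X_0$, write $u_g=gug^{-1}$ and put
\[
	\theta_g=(u-1)(u_g-1)\in\Lambda,\qquad \kappa_g=\theta_ge_g+\bigl((u_g-1)-(u-1)g\bigr)\mu\in F_0\text{.}
\]
Using $g(u-1)=(u_g-1)g$ and the commutativity of $\Lambda$, we find
\[
	\partial(\kappa_g)=\theta_g(g-1)+\theta_g-\theta_gg=0\text{.}
\]
Enumerate $X\setminus X_0$ as $g_1,h_1,g_2,h_2,\dots$ and set
\[
	s_k=\theta_{g_k}\theta_{h_k},\qquad a_k=\theta_{h_k}\kappa_{g_k},\qquad a'_k=\theta_{g_k}\kappa_{h_k}\text{.}
\]
Then $a_k$ and $a'_k$ lie in $F_0\cap\Ker\partial$, and
\begin{equation}\label{Eq Congruence}
	a_k\equiv s_ke_{g_k},\qquad a'_k\equiv s_ke_{h_k}\pmod{R\mu}\text{.}
\end{equation}

The coefficients \eqref{Eq Recursion} have to be adapted to the factors $s_k$. In $\Lambda$ we define
\begin{gather*}
	p_1=z_0-2,\qquad q_k=z_{2k-1}-2,\qquad \omega_k=z_{2k}-3,\qquad w_k=1+s_{k+1}\omega_k,\\
	p_{k+1}=2s_k(p_k^2+q_k^2)+2\omega_k+s_{k+1}\omega_k^2\text{,}
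\end{gather*}
so that
\begin{equation}\label{Eq Twisted Recursion}
	s_{k+1}p_{k+1}=2s_ks_{k+1}(p_k^2+q_k^2)+w_k^2-1\text{.}
\end{equation}
With these new meanings of the symbols, let $\rho_k\in F$ be given by formula \eqref{Eq Relations}. Since $\partial(\rho_k)=0$, we obtain a surjection $\partial\colon M\to I$ and a countable group $P$ in $\vA\vV$, where
\[
	M=F\Big/\sum_{k\geq1}R\rho_k,\qquad P=\Gamma(M)\text{.}
\]

\begin{lemma}\label{Lemma Projective}
	The module $M$ is projective, and the group $P$ is projective in $\vA\vV$.
\end{lemma}
\begin{proof}
	Let $\lambda_k\colon F\to R$ send $e_{g_k}$, $e_{h_k}$, $c_k$, $e_{g_{k+1}}$ to $-2s_{k+1}q_k$, $2s_{k+1}p_k$, $w_k$, $1$, respectively, and all other basis elements to zero. It kills $\mu$. By \eqref{Eq Congruence} and \eqref{Eq Twisted Recursion}, the following computation takes place in the commutative ring $\Lambda$:
	\begin{align*}
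		\lambda_k(\rho_k)     & =2s_ks_{k+1}(q_k^2+p_k^2)+w_k^2-s_{k+1}p_{k+1}=1, \\
		\lambda_k(\rho_{k-1}) & =2s_ks_{k+1}(p_kq_k-q_kp_k)=0\text{.}
	\end{align*}
	Also $\lambda_k(\rho_j)=0$ for $j<k-1$. So $M$ is projective by Lemma~\ref{Lemma Telescope}.

	By Lemma~\ref{Lemma Criterion} it remains to prove that $V(P)$ equals the kernel $A$ of $\partial\colon M\to I$. Since $P/A=B$ lies in $\vV$, the group $V(P)$ is a submodule of $A$. The module $A$ is generated by the $c_k$ and the image $A_0$ of $F_0\cap\Ker\partial$.

	Let $\Phi$ be the free group of $\vA\vV$ on $X$. Lemmas~\ref{Lemma Dictionary} and~\ref{Lemma Criterion} identify $\Phi$ with $\Gamma(F_0)$, and $V(\Phi)$ with $F_0\cap\Ker\partial$. The map $F_0\to M$ induces a homomorphism $\Phi\to P$, which sends $V(\Phi)$ into $V(P)$. Hence $A_0\subseteq V(P)$.

	Next, any $n$, $n'\in N$ lift to elements $\tilde n$, $\tilde n'$ of $W(P)$. For $a\in A$, the element $(n-1)a$ is a commutator of $\tilde n$ with $a$, so it lies in $W(P)$. Its commutator with $\tilde n'$ is $(n'-1)(n-1)a$, which therefore lies in $[W(P),W(P)]=V(P)$. It follows that $s_kA\subseteq V(P)$ for all $k$. The relation $\rho_k=0$ shows that $w_kc_k\in A_0$, so
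	\[
		c_k=w_kc_k-s_{k+1}\omega_kc_k\in V(P)\text{.}\qedhere
	\]
\end{proof}

\subsection{The obstruction to freeness}
Wherever all $s_k$ take the value $1$, the module $M$ becomes the direct sum of a module $D(t)$ and the free module on the $e_x$ with $x\in X_0$. In general $R$ does not act on such a locus, so we first descend from $R$ to $\Lambda$. This is where several copies of $D(t)$ appear.

\begin{lemma}\label{Lemma Obstruction}
	No linear map $\varphi\colon M\to R$ which kills the elements $e_x$ with $x\in X_0$ is surjective.
\end{lemma}
\begin{proof}
	Suppose otherwise, and view $\varphi$ as a map on $F$. Let $F_\Lambda\subset F$ be the free $\Lambda$-module on the $e_{g_k}$, $e_{h_k}$ and $c_k$. There are $y_1,\dots,y_r\in F_\Lambda$ and $b_1,\dots,b_r\in B$, in distinct cosets of $N$, such that
	\[
		\varphi(b_1y_1+\dots+b_ry_r)=1\text{.}
	\]
	Let $\pi\colon R\to\Lambda$ be the additive map which fixes the elements of $N$ and kills those of $B\setminus N$. It is $\Lambda$-linear and commutes with conjugation by elements of $B$. The maps
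	\[
		\varphi_j\colon F_\Lambda\to\Lambda\colon y\mapsto\pi(\varphi(y)b_j)
	\]
	are $\Lambda$-linear, and applying $\pi$ to the equation above gives
	\begin{equation}\label{Eq Sum}
		\sum_{j=1}^rb_j\,\varphi_j(y_j)\,b_j^{-1}=1\text{.}
	\end{equation}
	Since $\varphi$ kills $\mu$ and $\rho_k$, the congruences \eqref{Eq Congruence} show that each $\varphi_j$ kills
	\[
		\bar\rho_k=s_k(-q_ke_{g_k}+p_ke_{h_k})+w_kc_k-s_{k+1}(p_{k+1}e_{g_{k+1}}+q_{k+1}e_{h_{k+1}})\in F_\Lambda\text{.}
	\]

	The strictly positive functions in $\C_r$ form a divisible abelian group under multiplication. By Lemma~\ref{Lemma Independent}, there is therefore a homomorphism from $N$ to this group which sends every conjugate of $u$ to $2$, and $b_jz_ib_j^{-1}$ to $2+t_i^{(j)}$ for all $i$ and $j$. Let $\psi\colon\Lambda\to\C_r$ be the resulting ring homomorphism, and put $\psi_j(\alpha)=\psi(b_j\alpha b_j^{-1})$. Then
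	\[
		\psi_j(s_k)=1,\qquad \psi_j(p_1)=t^{(j)}_0,\qquad \psi_j(q_k)=t^{(j)}_{2k-1},\qquad \psi_j(w_k)=t^{(j)}_{2k}\text{,}
	\]
	and $\psi_j$ takes \eqref{Eq Twisted Recursion} to the recursion in \eqref{Eq Recursion}. So extension of scalars along $\psi_j$ turns $F_\Lambda/\sum_k\Lambda\bar\rho_k$ into $D(t^{(j)})$, and $\varphi_j$ into a linear form on that module. By \eqref{Eq Sum}, the sum of these $r$ forms takes the value $\sum_j\psi_j(\varphi_j(y_j))=1$ on the image of $(y_1,\dots,y_r)$. This contradicts Lemma~\ref{Lemma Spheres}.
\end{proof}

We can now answer Hall's question, which is the case $d=2$ of the following result.

\begin{theorem}\label{Theorem Groups}
	For every $d\geq2$, the variety of soluble groups of derived length at most $d$ contains a countable projective group which is not free. More generally, for $\vW$ as in~\ref{Section Context}, the group $P$ is projective in $\vA^2\vW$, and its coproduct in this variety with a finitely generated group is never free.
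\end{theorem}
\begin{proof}
	Projectivity is Lemma~\ref{Lemma Projective}. Suppose that the coproduct of $P$ and a finitely generated group $G$, possibly trivial, is free. Map it to $B$ by the projection on $P$ and the trivial homomorphism on $G$. By Lemmas~\ref{Lemma Dictionary} and~\ref{Lemma Criterion}, the module $M\oplus M'$ is free, where $M'=M(G\to B)$ is finitely generated. Its rank is infinite, because $M$ maps onto $I/I^2\cong B/[B,B]$, which is not finitely generated.

	The module $M'$ and the elements $e_x$ with $x\in X_0$ involve only finitely many vectors of a basis of $M\oplus M'$. The coordinate function of any other basis vector kills them all, and so restricts to a surjection $M\to R$. Lemma~\ref{Lemma Obstruction} excludes this.
\end{proof}

\begin{remark}
	In the metabelian case, $P$ is not a coproduct of finitely generated groups either. The factors would be retracts of $P$, hence projective, hence free by Theorem~\ref{Theorem Artamonov}.
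\end{remark}

\subsection{Further varieties}
Write $\vN_c$ for the variety of nilpotent groups of class at most $c$. The example lifts to $\vN_c\vV$ and to the varieties in between, by a group version of the formula $e\mapsto 3e^2-2e^3$ for lifting idempotents in rings. This covers, for instance, the centre-by-metabelian groups.

\begin{theorem}\label{Theorem Nilpotent}
	Let $\vV=\vA\vW$ be as in~\ref{Section Context}. Every variety $\vU$ such that $\vA\vV\subseteq\vU\subseteq\vN_c\vV$ for some $c$ contains a countable projective group which is not free.
\end{theorem}
\begin{proof}
	Let $\Phi$ be the free group of $\vU$ of countably infinite rank, and let $V(\Phi)=V_1\geq V_2\geq\dots\geq V_{c+1}=1$ be the lower central series of $V(\Phi)$. Then $\Phi/V_2$ is free in $\vA\vV$, so $P$ is the image of an idempotent endomorphism of $\Phi/V_2$.

	Let $i\geq2$, and lift a given idempotent endomorphism of $\Phi/V_i$ to an endomorphism $e$ of the relatively free group $\Phi/V_{i+1}$. The abelian normal subgroup $Z=V_i/V_{i+1}$ is generated by $i$-fold commutators of elements of $V_1$, and these depend only on the classes of their entries modulo $V_2$. Hence $e^2=e$ on $Z$. The map $\delta(g)=e^2(g)e(g)^{-1}$ takes values in $Z$ and is trivial on $Z$. Both $\delta$ and $e\delta=\delta e$ are crossed homomorphisms for the action on $Z$ through $e$. Therefore
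	\[
		e'(g)=\delta(g)\,(e\delta(g))^{-2}\,e(g)
	\]
	defines an endomorphism which agrees with $e$ on $Z$ and modulo $Z$. It is idempotent, since
	\[
		e'(e'(g))=(e\delta(g))^{-1}\,e'(e(g))=(e\delta(g))^{-2}\,e^2(g)=e'(g)\text{.}
	\]
	By induction we reach an idempotent endomorphism of $\Phi$. Its image is projective in $\vU$, and the largest quotient of this image in $\vA\vV$ is $P$. If the image were free in $\vU$, then $P$ would be free in $\vA\vV$.
\end{proof}

\section{The case of Lie algebras}
Let $\K$ be a subfield of $\R$, and let $B$ be an abelian $\K$-Lie algebra with a countably infinite basis. Now $R$ denotes its universal enveloping algebra, which is a polynomial ring, and $I$ the ideal generated by $B$.

\subsection{From extensions to modules}
For a morphism of Lie algebras $f\colon G\to B$, let $M(f)$ be the $R$-module with generators $dg$, depending $\K$-linearly on $g\in G$, and relations
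\[
	d[g,g']=f(g)\,dg'-f(g')\,dg\text{.}
\]
Once more, linear maps $M(f)\to U$ correspond to morphisms $G\to U\rtimes B$ over $B$. We put $\partial(dg)=f(g)$, and for a linear map $\partial\colon M\to I$ we let $\Gamma(M)$ be the subalgebra $\{(m,b)\mid\partial(m)=b\}$ of $M\rtimes B$.

Lemma~\ref{Lemma Dictionary} remains valid. Indeed, the Kaluzhnin--Krasner theorem for Lie algebras \cite{PRS} (see also \cite[Section~4]{DGV}) embeds any extension from $A$ to $B$ into a split extension $\Hom_\K(R,A)\rtimes B$, whose kernel is abelian when $A$ is. This embedding factors through $M(f)\rtimes B$, so $d$ is injective on $A$. It is linear because $d[g,a]=f(g)\,da$. The quotient $M(f)/dA$ is generated by classes $[b]$, linear in $b\in B$, which satisfy $b[b']=b'[b]$. These relations form the Koszul presentation of $I$, so $\partial$ induces an isomorphism $M(f)/dA\cong I$.

The proof of Lemma~\ref{Lemma Criterion} then applies unchanged to metabelian Lie algebras, with $[G,G]$ in the place of $V(G)$. Note also that $M(f)/IM(f)\cong G/[G,G]$, by the presentation of $M(f)$.

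\begin{theorem}\label{Theorem Lie}
	Over any subfield $\K$ of $\R$, there is a projective metabelian Lie algebra of countable dimension which is not free.
\end{theorem}
\begin{proof}
	Write the basis of $B$ as $(x-1)_{x\in X}$, where $X=\{u,z_0,z_1,\dots\}\subset R$, so that $R=\K[X]$. In the metabelian case, with $X_0=\{u\}$, $\mu=e_u$ and $u_g=u$, all formulas of~\ref{Section Construction} are polynomial in $X$. They thus define an $R$-module $M$ and a surjection $\partial\colon M\to I$. The computation of $\lambda_k(\rho_j)$ in Lemma~\ref{Lemma Projective} shows that $M$ is projective. Put $P=\Gamma(M)$. Since $\rho_k\equiv c_k$ modulo $IF$, the map $\partial$ induces an isomorphism $P/[P,P]\cong M/IM\to I/I^2\cong B$. So $[P,P]=\Ker\partial$, and $P$ is projective.

	If $P$ were free, then $M$ would be a free module of infinite rank, and some surjection $M\to R$ would kill $e_u$. Extend scalars along the $\K$-algebra homomorphism $R\to\C_1$ given by $u\mapsto2$ and $z_i\mapsto2+t^{(1)}_i$. This turns $M/Re_u$ into $D(t^{(1)})$, and we obtain a contradiction with Lemma~\ref{Lemma Spheres}.
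\end{proof}

\begin{remark}
	The obstruction uses real points in an essential way. We do not know whether Theorems~\ref{Theorem Modules} and~\ref{Theorem Lie} hold over the complex numbers or in positive characteristic. Our groups are not finitely generated, so the method also says nothing about the analogue of Theorem~\ref{Theorem Artamonov} for derived length at least~$3$.
\end{remark}

\end{document}
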